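\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\U}{\mathcal U}
\newcommand{\vv}{\mathfrak v}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\pr}{pr}

\title[Shape of monotone growth on groups]{Asymptotic shape of monotone growth processes on groups of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Shape theorem, monotone growth, threshold growth, groups of polynomial growth, Carnot groups, nonconvex eikonal equation}
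\subjclass[2020]{Primary: 60K35; Secondary: 20F65, 35F21, 53C17}

\begin{document}

\begin{abstract}
We prove an almost-sure shape theorem, with a polynomial error bound, for monotone finite-range random growth on finitely generated groups of polynomial growth. A site may need several occupied neighbours before it becomes occupied, so occupation times are not carried by paths and need not be subadditive. On a torsion-free nilpotent group, the only condition on the growth rule is that some finite set can fill the group. On $\Z^d$ this removes the regularity hypotheses from the shape theorems for random threshold growth, in every dimension. The limit is the unit ball of a homogeneous distance on the asymptotic cone, determined by an eikonal equation whose Hamiltonian may be nonconvex. This distance need not be a Carnot--Carath\'eodory distance. Examples exist on every nonabelian torsion-free nilpotent group, and on the Heisenberg group the limit is Carnot--Carath\'eodory exactly when the Hamiltonian is convex. Applications include all irreversible Markov growth models with increasing local rates that can fill such a group from a finite set.
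\end{abstract}

\maketitle

\section{Introduction}

In many growth processes a vacant site responds to the whole pattern of occupied sites around it. A crystal grows faster in a corner than on a flat face. In threshold growth, a site stays vacant until it sees a prescribed number of occupied neighbours. These rules are monotone, since enlarging the occupied set can only speed up growth. They differ from first-passage percolation (FPP) in that two sources can cooperate and reach sites that neither would reach alone in the same time. We ask whether every local monotone rule has a limiting shape, and what kind of set that shape is.

On groups of polynomial growth, the shape theorems for passage costs produce one kind of limit. Pansu \cite{Pansu} showed that rescaled word balls converge to a ball of a Carnot--Carath\'eodory distance on a graded nilpotent Lie group. Benjamini and Tessera \cite{BT} proved the same for i.i.d.\ FPP. Cantrell and Furman \cite{CF} treated subadditive cocycles, and Coletti and de Lima \cite{CdL} allowed unbounded costs and weakened the innerness hypothesis. Innerness asks that the cost of a long journey be nearly the sum of the costs of a chain of short ones. It is what makes the limit a length distance.

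Cooperation creates two obstacles to this approach. First, a single occupied site may be unable to grow, and then the occupation times are not subadditive. The time that a large seed needs to fill a translate of itself is subadditive. However, it describes only the completely filled region, and says nothing about scattered sites further out. Second, a front that advances by cooperation is not carried by a chain, so there is no reason for innerness to hold.

The first obstacle is already present on $\Z^d$. Deterministic monotone growth was analysed by Willson \cite{Willson} and by Gravner and Griffeath \cite{GG93}. For random threshold growth in the plane with box neighbourhoods, Bohman and Gravner \cite{BG} proved a shape theorem by showing that every occupied site lies near a large filled set; this builds on a combinatorial theorem of Bohman \cite{Bohman}. Gravner and Griffeath \cite{GG06} obtained half-space speeds and the Wulff formula for planar rules under a local regularity hypothesis of the same kind. Theorem~\ref{thm:nilpotent} needs no such hypothesis and holds in every dimension.

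The second obstacle matters only on nonabelian groups, and there it changes the answer. Theorems~\ref{thm:nilpotent} and~\ref{thm:polynomial} show that the limit exists without innerness. It is governed by the speeds $H(p)$ of flat fronts. On $\Z^d$ the shape depends only on the convexification of $H$. On the Heisenberg group, any failure of convexity makes the limit distance nongeodesic (Theorem~\ref{thm:geometry}). This occurs for the variant of Richardson's model studied by Kesten and Schonmann \cite{KS}, which satisfies all the hypotheses of \cite{CdL} other than innerness (Corollary~\ref{cor:KS}). To our knowledge, this is the first local growth model on a nilpotent group whose limit distance is shown to exist and to be nongeodesic.

We follow the strategy of Armstrong and Cardaliaguet \cite{AC} for coercive geometric motions in $\R^d$. One proves concentration for flat fronts by a martingale argument in the spirit of Kesten \cite{Kesten}, deduces that flat fronts have a speed, and concludes by comparison. Their argument uses a Lipschitz bound on arrival times, which is unavailable here. We measure the distance between two occupied sets by the number of applications of the growth rule that separate them, and this replaces both the Lipschitz bound and local regularity. The comparison step is the doubling of variables of Crandall and Lions \cite{CL}, with a penalty built from left translations, as in the sup-convolutions on Carnot groups of \cite{Wang}. For homogenization of Hamilton--Jacobi equations on Carnot groups, see \cite{BW} for periodic media and \cite{DDMM} for convex Hamiltonians in random media.

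We assume independent delays with an exponential moment, so our results do not contain the stationary ergodic theorems of \cite{CF,CdL}. Without convexity, stationarity alone is known to be insufficient for homogenization in general \cite{Ziliotto}. Occupied sites never become vacant in our model, and we do not claim that the exponent in the error bound is optimal.

\subsection*{Basic description and main results}

Let $\Gamma$ be an infinite finitely generated group of polynomial growth, with a finite symmetric generating set $S$. We use the left-invariant word metric $d_S(x,y)=\|x^{-1}y\|_S$ and write $B(x,r)$ for its closed balls. The right-invariant convention of \cite{CdL} is obtained by inversion.

A \emph{growth rule} is a finite nonempty family $\U$ of finite nonempty subsets of $\Gamma\setminus\{e\}$. Each site $x$ carries a random vector of \emph{delays} $\tau_x=(\tau(x,U))_{U\in\U}$. Throughout the paper, the vectors $\tau_x$ are i.i.d., and their coordinates are strictly positive and have a finite exponential moment. The coordinates at one site may be dependent. A set $A$ is occupied at time zero. A site $x$ becomes occupied as soon as, for some $U\in\U$, all of $xU$ has been occupied for a time $\tau(x,U)$. The occupation times therefore vanish on $A$ and satisfy
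\begin{equation}\label{eq:recursion}
 T(A,x)=\min_{U\in\U}\Bigl\{\tau(x,U)+\max_{u\in U}T(A,xu)\Bigr\}\qquad(x\notin A).
\end{equation}
Write $A(t)=\{x:T(A,x)\le t\}$ for the reached set. When every $U$ is a singleton, this is FPP. Section~\ref{sec:applications} shows that all irreversible Markov growth models with increasing local rates have this form.

The sites that are eventually occupied do not depend on the delays. Put
\[
 \Cl(A)=A\cup\{x:xU\subseteq A\text{ for some }U\in\U\},
\]
and say that $A$ \emph{spans} if $\bigcup_k\Cl^k(A)=\Gamma$. By Gromov's theorem \cite{Gromov}, $\Gamma$ has a torsion-free nilpotent normal subgroup $N$ of finite index. Fix one, and let $s$ be its nilpotency class. We use two conditions:
\begin{align}
 &\text{some finite set spans;}\tag{\scshape i}\label{finite}\\
 &\text{the subgroup $N$ spans.}\tag{\scshape ii}\label{cosets}
\end{align}
Condition \eqref{finite} is necessary for growth from a finite seed to fill the group. Condition \eqref{cosets} is void when $\Gamma=N$, and cannot be dropped in general (Example~\ref{ex:cosets}). Both hold if $\U$ contains all singletons of $S$.

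Let $G_\infty$ be the graded group associated with $N$. We denote its identity by $0$, its dilations by $\delta_t$, and its horizontal layer by $\vv_1$. Let $\alpha:N\to\vv_1$ be the horizontal projection and $q_t:N\to G_\infty$ the rescaling maps, recalled in Section~\ref{sec:cone}. Choose coset representatives $z_1=e,z_2,\dots$, and put $\pi(uz_j)=u$ for $u\in N$. On $\Gamma$ we use
\[
 Q_t=q_t\circ\pi,\qquad h=\alpha\circ\pi.
\]

Fix a Euclidean norm $|\cdot|$ on $\vv_1$ and the dual norm on $\vv_1^*$. A \emph{speed function} is a continuous function $H:\vv_1^*\to[0,\infty)$ that is positively homogeneous of degree one and positive away from the origin. It need not be convex. For a nonempty compact set $Z\subseteq G_\infty$, Proposition~\ref{prop:eikonal} gives a unique continuous proper function $\rho_Z\ge0$ with
\begin{equation}\label{eq:eikonal}
 H(\nabla\rho_Z)=1\ \text{ in }G_\infty\setminus Z,\qquad \rho_Z=0\ \text{ on }Z.
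\end{equation}
Here $\nabla$ is the horizontal gradient, and the equation holds in the viscosity sense. Write $\rho=\rho_{\{0\}}$. Then $d_\rho(w,z)=\rho(w^{-1}z)$ is a homogeneous distance, possibly asymmetric. The \emph{Wulff shape} of $H$ is the convex body
\[
 K=\{v\in\vv_1:p(v)\le H(p)\text{ for all }p\in\vv_1^*\}.
\]
Let $\phi$ be the gauge of $K$, and let $\Phi(z)$ be the Carnot--Carath\'eodory distance from $0$ to $z$ defined by $\phi$.

When $\Gamma=N$, we call $p\ne0$ a \emph{stable direction} if every $U\in\U$ contains an element $u$ with $p(\alpha(u))\ge0$. The term is taken from \cite{BSU}. Put $\kappa=1/(7s)$.

\begin{theorem}[Limiting shape for torsion-free nilpotent groups]\label{thm:nilpotent}
Let $\Gamma=N$ be torsion-free nilpotent. A finite spanning set exists if and only if there is no stable direction. In that case there is a deterministic speed function $H$ with the following property. For every finite spanning set $A$ there is a constant $C$ such that, almost surely for all large $t$,
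\begin{equation}\label{eq:shape}
 \{x:\rho(Q_1(x))\le t-Ct^{1-\kappa}\}\subseteq A(t)\subseteq\{x:\rho(Q_1(x))\le t+Ct^{1-\kappa}\}.
\end{equation}
In particular, $Q_t(A(t))$ converges to $\{\rho\le1\}$ in Hausdorff distance. For $\Gamma=\Z^d$ the limit is the Wulff shape $K$.
\end{theorem}

The next theorem treats general groups of polynomial growth. It also allows many seeds at once, placed in any way that may depend on the environment. For a unit covector $p$, define the half-space
\[
 \Pi_p(x,r)=\{y\in\Gamma:p(h(y)-h(x))\le-r\}.
\]

\begin{theorem}[Limiting shape for groups of polynomial growth]\label{thm:polynomial}
Assume \eqref{finite} and \eqref{cosets}. There is a deterministic Lipschitz speed function $H$, characterized by
\[
 r^{-1}T(\Pi_p(e,r),e)\longrightarrow1/H(p)\quad\text{in probability}\qquad(|p|=1).
\]
For every finite spanning set $A$ there is a constant $C$ such that, for every $M$, with probability at least $1-C_Mn^{-M}$,
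\begin{equation}\label{eq:uniform}
 \max_{\varnothing\ne Y\subseteq B(e,n)}\ \max_{x\in B(e,n)}
 \left|\frac{T(YA,x)}n-\rho_{Q_n(Y)}(Q_n(x))\right|\le Cn^{-\kappa}.
\end{equation}
Moreover, \eqref{eq:shape} holds almost surely for all large $t$, and $Q_t(A(t))$ converges to $\{\rho\le1\}$ in Hausdorff distance.
\end{theorem}

For $Y=\{y\}$, the function in \eqref{eq:uniform} is $d_\rho(Q_n(y),Q_n(x))$, so the theorem includes uniform two-point convergence. We always have $\rho\le\Phi$, and $d_\rho$ is a length distance exactly when $\rho=\Phi$; see Section~\ref{sec:eikonal}. Our third theorem describes which limits occur.

\begin{theorem}[Geometry of the limit]\label{thm:geometry}
Let $\Gamma$ be torsion-free nilpotent.
\begin{enumerate}[label=(\alph*)]
\item Every speed function is a uniform limit, on the unit sphere, of speed functions of growth processes on $\Gamma$.
\item If $\Gamma$ is abelian or $H$ is convex, then $\rho=\Phi$.
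\item If $G_\infty$ is the three-dimensional Heisenberg group, then $\rho=\Phi$ only if $H$ is convex.
\item If $\Gamma$ is nonabelian, then some growth process on $\Gamma$ has $\rho\ne\Phi$.
\end{enumerate}
\end{theorem}

Thus, among torsion-free nilpotent groups, the abelian ones are exactly those on which every limiting shape is a Carnot--Carath\'eodory ball.

\subsection*{Organization of the paper}

Section~\ref{sec:prelim} collects estimates in the asymptotic cone, constructs the limit distance, and represents occupation times by trees. In Section~\ref{sec:shape} we bound the fluctuations, obtain the speed of flat fronts, and prove the three theorems. Section~\ref{sec:applications} treats Markov growth, threshold growth, FPP and the Kesten--Schonmann model.

\section{Preliminaries}\label{sec:prelim}

The letters $c$ and $C$ denote positive constants that may change from line to line. They may depend on $\Gamma$, $\U$, the law of the delays and a fixed seed.

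\subsection{Rescaled distance and asymptotic cone}\label{sec:cone}

We refer to \cite{Breuillard,Pansu} for this construction. Split the Lie algebra of the Mal'cev completion of $N$ as $\vv_1\oplus\dots\oplus\vv_s$, in a way adapted to the lower central series. Extend $|\cdot|$ to a Euclidean norm on this space, and let $\delta_t$ multiply $\vv_i$ by $t^i$. If $*$ is the Baker--Campbell--Hausdorff product, then
\[
 a*_tb=\delta_{1/t}(\delta_ta*\delta_tb)
\]
is a polynomial in $a$, $b$ and $1/t$. Its value at $1/t=0$ is the product $ab$ of $G_\infty$. All these products have identity $0$. Hence $a*_tb-ab=O(|b|/t)$ on compact sets, for $t\ge1$.

The rescaling $q_t(u)=\delta_{1/t}\log u$ satisfies $q_t(uv)=q_t(u)*_tq_t(v)$. The projection $\pr:G_\infty\to\vv_1$ is a homomorphism, and $\alpha=\pr\circ\log$ maps $N$ homomorphically onto a full lattice in $\vv_1$. The map $h$ is Lipschitz, and $h(ux)=\alpha(u)+h(x)$ for $u\in N$.

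The horizontal gradient of a smooth function $\chi$ is the covector
\[
 \nabla\chi(z)(v)=\frac{d}{dt}\Big|_{t=0}\chi\bigl(z\cdot(tv)\bigr)\qquad(v\in\vv_1).
\]
Our reference metric $d_\infty$ is the left-invariant sub-Riemannian distance defined by $|\cdot|$. The quantity $d_\infty(0,z)$ is comparable to $\max_i|z_i|^{1/i}$, where $z_i$ is the component in $\vv_i$. On compact sets, $d_\infty(a,b)\le C|a-b|^{1/s}$. By Guivarc'h's estimate \cite{Guivarch},
\begin{equation}\label{eq:radial}
 c\|x\|_S-C\le d_\infty(0,Q_1(x))\le C\|x\|_S+C\qquad(x\in\Gamma).
\end{equation}

\begin{lemma}[Rescaled coordinates]\label{lem:cone}
Fix $\Lambda\ge1$, and let $x,y\in B(e,\Lambda n)$. Then
\begin{equation}\label{eq:bilip}
 c\,\frac{d_S(x,y)}n-Cn^{-1/s}\le d_\infty(Q_n(x),Q_n(y))\le C\,\frac{d_S(x,y)}n+Cn^{-1/s}.
\end{equation}
If $\chi$ is smooth, $r\ge1$ and $d_S(x,y)\le r\le n$, then
\begin{equation}\label{eq:taylor}
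 \chi(Q_n(y))=\chi(Q_n(x))+\tfrac1n\nabla\chi(Q_n(x))\bigl(h(y)-h(x)\bigr)+O(r^2/n^2).
\end{equation}
The error is linear in the $C^2$ norm of $\chi$ on a compact set depending on $\Lambda$.
\end{lemma}

\begin{proof}
Put $w=q_n(\pi(x)^{-1}\pi(y))$. Then $Q_n(y)=Q_n(x)*_nw=Q_n(x)w+O(|w|/n)$. By \eqref{eq:radial}, $d_\infty(0,w)$ is comparable to $d_S(x,y)/n$ up to an error $C/n$. This gives \eqref{eq:bilip}. If $d_S(x,y)\le r$, then $w=(h(y)-h(x))/n+O(r^2/n^2)$, and \eqref{eq:taylor} is Taylor's formula.
\end{proof}

\subsection{Establishing a candidate for the limiting shape}\label{sec:eikonal}

An upper semicontinuous function $u$ is a \emph{subsolution} if $H(\nabla\chi(z))\le1$ whenever $\chi$ is smooth and $u-\chi$ has a local maximum at $z$. A lower semicontinuous function $v$ is a \emph{supersolution} if $H(\nabla\chi(z))\ge1$ whenever $v-\chi$ has a local minimum at $z$. A solution is both.

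Let $g$ be smooth with $g'>0$. If $g(u)-\chi$ has a local maximum at $z$ and $u$ is a subsolution, then $H(\nabla\chi(z))\le g'(u(z))$. This follows by composing the test function with $g^{-1}$ and using the homogeneity of $H$. The reverse statement holds for supersolutions. We refer to both as the chain rule.

We use the penalty
\[
 \psi(a,z)=|az^{-1}|^2.
\]
It is unchanged when $a$ and $z$ are multiplied on the right by the same element. Its horizontal gradients in the two variables therefore satisfy
\begin{equation}\label{eq:penalty}
 \nabla_a\psi(a,z)=-\nabla_z\psi(a,z).
\end{equation}

\begin{lemma}[Comparison]\label{lem:comparison}
Let $Z$ be compact. Let $u$ and $v$ be respectively upper and lower semicontinuous on $G_\infty$, and respectively a subsolution and a supersolution outside $Z$. If $u\le0$ on $Z$, $v\ge0$, and $v$ tends to infinity at infinity, then $u\le v$.
\end{lemma}

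\begin{proof}
Suppose that $u(z_0)>v(z_0)$. Choose $\theta<1$ and a smooth function $g$, bounded above, with $g(0)=0$, $0<g'\le\theta$ and $m:=g(u(z_0))-v(z_0)>0$. The function
\[
 g(u(a))-v(z)-\psi(a,z)/\eps
\]
attains its maximum, which is at least $m$, at a pair $(a,z)$ in a compact set independent of $\eps\le1$. Along a sequence $\eps\to0$, both points converge to some $w$, and semicontinuity gives $g(u(w))-v(w)\ge m$. Hence $w\notin Z$, so $a,z\notin Z$ for small $\eps$. Put $q=\nabla_a\psi(a,z)/\eps$. The chain rule at $a$ gives $H(q)\le\theta$. By \eqref{eq:penalty}, the supersolution property at $z$ gives $H(q)\ge1$. This is a contradiction.
\end{proof}

Let $H_K(p)=\max_{v\in K}p(v)$ be the support function of the Wulff shape. Then $H_K\le H$, with equality exactly when $H$ is convex. Also $\phi(v)=\max\{p(v):H(p)\le1\}$.

\begin{proposition}[The limit distance]\label{prop:eikonal}
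Let $H$ be a speed function, with minimum $H_-$ and maximum $H_+$ on the unit sphere. For every nonempty compact $Z$, equation \eqref{eq:eikonal} has a unique continuous proper solution $\rho_Z\ge0$, and
\begin{equation}\label{eq:barriers}
 d_\infty(Z,\cdot)/H_+\le\rho_Z\le d_\infty(Z,\cdot)/H_-.
\end{equation}
The function $\rho$ satisfies $\rho(\delta_tz)=t\rho(z)$, $\rho(wz)\le\rho(w)+\rho(z)$, and
\begin{equation}\label{eq:sandwich}
 \phi(\pr z)\le\rho(z)\le\Phi(z).
\end{equation}
If $H$ is convex, then $\rho=\Phi$.
\end{proposition}

\begin{proof}
Let $u$ be the Carnot--Carath\'eodory distance from $Z$ defined by $\phi$. We check that $H_K(\nabla u)=1$ outside $Z$. For $v\in K$ we have $u(z)\le u(z\cdot(-tv))+t$. Hence a test function touching $u$ from above at $z$ has $\nabla\chi(z)(v)\le1$. Along a minimizing curve arriving at $z$ with velocities in $K$, the function $u$ increases at unit rate. Hence a test function touching from below has $H_K(\nabla\chi(z))\ge1$.

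Applied to the Euclidean ball in place of $K$, this shows that the two bounds in \eqref{eq:barriers} are a subsolution and a supersolution. In linear coordinates, \eqref{eq:eikonal} is a first-order equation with a continuous Hamiltonian. Perron's method \cite{Ishii} therefore gives a function between these bounds whose upper semicontinuous envelope is a subsolution and whose lower envelope is a supersolution. Lemma~\ref{lem:comparison} shows that the envelopes agree and that the solution is unique.

Uniqueness gives homogeneity and the identity $\rho_{\{w\}}(z)=\rho(w^{-1}z)$. By \eqref{eq:barriers}, no smooth function touches $\rho$ from above at $0$. Thus $z\mapsto\rho(wz)-\rho(w)$ is a subsolution everywhere, and comparison with $\rho$ gives the triangle inequality. If $H(p)\le1$, then $p\circ\pr$ is a subsolution, which gives the first inequality in \eqref{eq:sandwich}. Since $H\ge H_K$, the function $\Phi$ is a supersolution, which gives the second. If $H=H_K$, then $\Phi$ is a solution.
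\end{proof}

By \eqref{eq:barriers}, every $d_\rho$-rectifiable curve can be parametrized as a horizontal curve. By \eqref{eq:sandwich}, its $d_\rho$-length is its $\phi$-length. So $d_\rho$ is a length distance exactly when $\rho=\Phi$. Comparison also shows that multiplying $H$ by a factor between $1-\eta$ and $1+\eta$, which may depend on the direction, multiplies $\rho$ by a factor between $(1+\eta)^{-1}$ and $(1-\eta)^{-1}$. The same is true of $\Phi$.

\subsection{Occupation times and derivations}

A \emph{derivation} of $x$ from $A$ is a finite rooted tree labelled by sites. The root has label $x$, and the leaves have labels in $A$. An internal node with label $y$ is assigned a set $U\in\U$; its children are labelled by the elements of $yU$, and its weight is $\tau(y,U)$. The \emph{cost} of the derivation is the largest total weight along a branch. We define $T(A,x)$, for any set $A$, as the infimum of these costs. This is the process described by \eqref{eq:recursion}. A derivation of depth at most $k$ exists exactly when $x\in\Cl^k(A)$.

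We may restrict to \emph{reduced} derivations, in which no internal label lies in $A$ and no label is repeated along a branch. Indeed, a repetition is removed by replacing the larger subtree with the smaller one. The branches are then \emph{chains}: sequences of distinct sites $y_0,\dots,y_m$ with $y_{i+1}\in y_iU$ for some $U\in\U$. The \emph{delay} of such a chain is $\sum_{i<m}\min_U\tau(y_i,U)$. Let $R$ be the largest word length of an element of $\bigcup_{U\in\U}U$.

\begin{lemma}[Linear bounds]\label{lem:linear}
There is $c_0>0$ such that, for every $x$ and every integer $m\ge1$,
\begin{equation}\label{eq:fast}
 \PP(\text{some chain from $x$ with $m$ steps has delay at most }c_0m)\le e^{-m}.
\end{equation}
If $A$ is a finite spanning set, there is $C$ such that, for all $x,y$ and $m\ge1$,
\begin{equation}\label{eq:slow}
 \PP\bigl(T(yA,x)>C(d_S(x,y)+m)\bigr)\le e^{-m}.
\end{equation}
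\end{lemma}

\begin{proof}
There are at most $k^m$ chains with $m$ steps from $x$, where $k=|\bigcup_UU|$. Choose $\beta$ with $k\,\E\exp(-\beta\min_U\tau(e,U))\le e^{-2}$. Markov's inequality gives \eqref{eq:fast} with $c_0=1/\beta$.

Fix reduced derivations from $A$ of all sites in $SA\cup\{e\}$. Their labels lie in some ball $B(e,r_1)$. Translate them along a word geodesic $y=y_0,\dots,y_j=x$, and graft them together. The resulting derivation of $x$ from $yA$ costs at most $\sum_{i=0}^jW(y_i)$, where $W(y_i)$ is the sum of all delays in $B(y_i,r_1)$. Each site belongs to at most $2r_1+1$ of these balls. Chernoff's bound gives \eqref{eq:slow}.
\end{proof}

By \eqref{eq:fast} and Borel--Cantelli, almost surely only finitely many reduced derivations of a given site have cost below a given bound. So $T(A,x)$ is attained whenever it is finite, simultaneously for all $A$ and $x$. We work on this event.

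\begin{lemma}[Restarting the process]\label{lem:restart}
For all sets $A,A'$ and every site $x$,
\begin{equation}\label{eq:graft}
 T(A,x)\le T(A',x)+\sup_{y\in A'}T(A,y).
\end{equation}
If $T(A,x)>t\ge0$ and $A'\supseteq\Cl(A(t))$, then
\begin{equation}\label{eq:prune}
 T(A,x)\ge t+T(A',x).
\end{equation}
\end{lemma}

\begin{proof}
The first inequality follows by grafting derivations from $A$ onto the leaves of a derivation from $A'$. For the second, we may assume that $x\notin A'$ and $T(A,x)<\infty$. Take an optimal derivation of $x$ from $A$, and cut each branch at its first label in $A'$. Consider a leaf of the cut tree, and let $w$ be the weight of the branch leading to it. Its parent has a label outside $\Cl(A(t))$, so some child of that parent has a label outside $A(t)$. The original subtree at this child costs more than $t$, and the branch leading to it also has weight $w$. Hence $w+t\le T(A,x)$.
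\end{proof}

\section{The Limiting Shape}\label{sec:shape}

In Sections~\ref{sec:fluct} and~\ref{sec:flat} we assume \eqref{finite} and \eqref{cosets}, and we fix a finite spanning set $A_*$.

\subsection{Fluctuations of occupation times}\label{sec:fluct}

\begin{proposition}[Concentration]\label{prop:concentration}
Let $n\ge2$, and let $A$ contain the complement of $B(x,n)$. For every $\ell\ge2$,
\[
 \|T(A,x)-\E T(A,x)\|_{L^\ell}\le C_\ell\,n^{1/2}\log^2n.
\]
\end{proposition}

\begin{proof}
Write $T=T(A,x)$ and $\Omega=\Gamma\setminus A$. The set $A$ contains a translate of $A_*$ within distance $n+C$ of $x$, so \eqref{eq:slow} gives $\|T\|_{L^\ell}\le C_\ell n$. Let $b$ be the largest delay in $\Omega$. Let $J$ be the largest number of steps in a chain that starts in $\Omega$ and has delay at most one. Polynomial growth, the exponential moment and \eqref{eq:fast} give
\[
 \|b\|_{L^\ell}+\|J\|_{L^\ell}\le C_\ell\log n.
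\]

For a deterministic set $E\supseteq A$, put $F(E)=\E T(E,x)$. If $E\subseteq E'\subseteq\Cl^j(E)$, then every site of $E'$ is reached from $E$ by time $jb$. By \eqref{eq:graft},
\begin{equation}\label{eq:F}
 0\le F(E)-F(E')\le j\,\E b.
\end{equation}
Let $\mathcal G_k$ be generated by $A(0),A(1),\dots,A(k)$, and put $E_k=\Cl(A(k))$. By \eqref{eq:prune}, every site of $A(k+1)$ has a derivation from $E_k$ of cost at most one, and hence of depth at most $J$. Therefore
\begin{equation}\label{eq:E}
 E_k\subseteq E_{k+1}\subseteq\Cl^{J+1}(E_k).
\end{equation}

We claim that an atom of $\mathcal G_k$ on which $A(k)=D$ is determined by the delays at sites of $\Cl(D)$. Compare with the restricted process in which only sites of $\Cl(D)$ can become occupied. If $A(k)=D$, all derivations of cost at most $k$ have their labels in $D$, so the two processes agree up to time $k$. Conversely, suppose that the restricted process occupies exactly $D$ at time $k$. If a derivation of cost at most $k$ had a label outside $D$, take a deepest such node. Its label would lie in $\Cl(D)$, and its subtree would place that label in the restricted process by time $k$. So $A(k)=D$, which proves the claim.

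The time $T(\Cl(D),x)$ depends only on delays outside $\Cl(D)$. Hence $\E[T(E_k,x)\mid\mathcal G_k]=F(E_k)$. On $\{T>k\}$, Lemma~\ref{lem:restart} gives
\[
 k+T(E_k,x)\le T\le k+b+T(E_k,x).
\]
The martingale $M_k=\E[\lceil T\rceil\mid\mathcal G_k]$ therefore satisfies
\[
 |M_k-k-F(E_k)|\le1+\E[b\mid\mathcal G_k]
\]
on $\{T>k\}$. This also holds on $\{\lceil T\rceil=k\}$, where the left side vanishes. After time $\lceil T\rceil$ the martingale is constant and equal to $\lceil T\rceil$. Together with \eqref{eq:F} and \eqref{eq:E}, this gives
\[
 |M_{k+1}-M_k|\le V\,\mathbf 1_{\{T>k\}},\qquad V=3+(J+1)\E b+2\sup_j\E[b\mid\mathcal G_j].
\]
Doob's inequality gives $\|V\|_{L^{2\ell}}\le C_\ell\log^2n$. By Burkholder's inequality,
\[
 \|\lceil T\rceil-\E\lceil T\rceil\|_{L^\ell}\le C_\ell\|V(T+1)^{1/2}\|_{L^\ell},
\]
and Cauchy--Schwarz completes the proof.
\end{proof}

\subsection{The speed of flat fronts}\label{sec:flat}

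An event depending on a scale $r$ holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability at most $C_Mr^{-M}$ for every $M$, uniformly in all other parameters. An intersection of polynomially many such events also holds w.o.p.

\begin{proposition}[Local comparison with a flat front]\label{prop:flat}
There are constants $L,C$ and a Lipschitz speed function $H$ with the following property. For each site $x$ and unit covector $p$, w.o.p.\ both statements below hold for all sets $A$ and all $t$.
\begin{enumerate}[label=(\alph*)]
\item If $T(A,\cdot)\le t$ on $B(x,Lr)\cap\Pi_p(x,r)$, then
\[
 T(A,x)\le t+r/H(p)+Cr^{3/5}.
\]
\item If $t\ge0$ and $T(A,\cdot)>t$ on $B(x,Lr)\setminus\Pi_p(x,r)$, then
\[
 T(A,x)\ge t+r/H(p)-Cr^{3/5}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $p$ and omit it from the notation. Put $X(x,r)=T(\Pi(x,r),x)$, which is nondecreasing in $r$. Its law depends only on $r$ and the coset $Nx$. Let $m(x,r)$ be its smallest median, and put $m(r)=m(e,r)$.

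\emph{Localization.} Since $\alpha(N)$ is a full lattice, $\Pi(x,r)$ contains a translate of $A_*$ within distance $C(r+1)$ of $x$. Since $h$ is Lipschitz, it lies at distance at least $cr$ from $x$. Lemma~\ref{lem:linear} gives $cr\le X(x,r)\le C_1r$ w.o.p. Choose $L$ so that w.o.p.\ every chain from $x$ that leaves $B(x,Lr-R)$ has delay greater than $C_1r$. On these events, reduced derivations of $x$ of cost at most $C_1r$ stay in that ball. Hence, for $0<r'\le r$,
\begin{equation}\label{eq:local}
 T(A',x)=X(x,r')\quad\text{whenever $A'$ agrees with $\Pi(x,r')$ on }B(x,Lr-R).
\end{equation}
We may take $A'$ to contain the complement of the ball. Proposition~\ref{prop:concentration} and Markov's inequality then give, w.o.p.,
\begin{equation}\label{eq:median}
 |X(x,r)-m(x,r)|\le r^{3/5}.
\end{equation}

\emph{Bounded changes of level and coset.} Fix a constant $C_2$. If $y\in\Pi(x,r-C_2)$, then $\Pi(y,C_2)\subseteq\Pi(x,r)$, so $T(\Pi(x,r),y)\le X(y,C_2)$. By \eqref{eq:slow}, w.o.p.\ this is at most $r^{1/2}$ for all such $y$ in $B(x,Lr)$. Equations \eqref{eq:graft} and \eqref{eq:local} give, w.o.p.,
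\begin{equation}\label{eq:level}
 X(x,r-C_2)\le X(x,r)\le X(x,r-C_2)+r^{1/2}.
\end{equation}
By \eqref{cosets} and left invariance, every coset $Ng=gN$ spans. There are finitely many cosets, so $x$ has a reduced derivation from $Ng$ with all labels in $B(x,C)$. Therefore, w.o.p.,
\[
 X(x,r)\le\max_{y\in Ng\cap B(x,C)}X(y,r+C')+r^{1/2}
\]
for a constant $C'$. With \eqref{eq:median} and \eqref{eq:level}, this gives $m(x,r)\le m(g,r)+Cr^{3/5}$ for all $x,g$ and large $r$. We conclude that, w.o.p.,
\begin{equation}\label{eq:X}
 |X(x,r)-m(r)|\le Cr^{3/5}.
\end{equation}

\emph{Statements (a) and (b) with $m(r)$ in place of $r/H(p)$.} For (a), apply \eqref{eq:graft} with $A'=B(x,Lr)\cap\Pi(x,r)$, and use \eqref{eq:local} and \eqref{eq:X}. For (b), let $C_2$ be $R$ times the Lipschitz constant of $h$, and put
\[
 A'=\Pi(x,r-C_2)\cup\bigl(\Gamma\setminus B(x,Lr-R)\bigr).
\]
The hypothesis gives $T(A,x)>t$ and $A(t)\cap B(x,Lr)\subseteq\Pi(x,r)$. It follows that $\Cl(A(t))\subseteq A'$. Now apply \eqref{eq:prune}, \eqref{eq:local}, \eqref{eq:level} and \eqref{eq:X}.

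\emph{Linearity of $m$.} Let $r$ be large and $r/2\le r'\le2r$. Put $A=\Pi(e,r+r')$. If $y\in\Pi(e,r')$, then $\Pi(y,r)\subseteq A$, so $T(A,y)\le X(y,r)$. If $y\notin\Pi(e,r')$, both relations are reversed. W.o.p., \eqref{eq:X} holds at every $y\in B(e,Lr')$. Apply the preceding step at $e$, at scale $r'$, with $t=m(r)\pm Cr^{3/5}$. Comparing with \eqref{eq:X} at scale $r+r'$ gives
\[
 |m(r+r')-m(r)-m(r')|\le Cr^{3/5}.
\]
Thus $\bar m(r)=\lim_k2^{-k}m(2^kr)$ exists for all $r>0$, and $|\bar m(r)-m(r)|\le Cr^{3/5}$ for large $r$. Moreover, $\bar m(r+r')=\bar m(r)+\bar m(r')$ whenever $r/2\le r'\le2r$. Induction gives $\bar m(kr)=k\bar m(r)$ for every integer $k\ge1$. Since $\bar m$ is nondecreasing, it is linear. Write $\bar m(r)=r/H(p)$. The linear bounds on $X$ give $c\le H(p)\le C$. This proves (a) and (b).

\emph{Dependence on $p$.} For nearby unit covectors $p$ and $p'$,
\[
 B(e,Lr)\cap\Pi_p(e,r)\subseteq\Pi_{p'}\bigl(e,(1-C|p-p'|)r\bigr).
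\]
Apply (a) with $t=0$ and with $A$ equal to the set on the right. Letting $r\to\infty$ gives $(1-C|p-p'|)/H(p')\le1/H(p)$. So $H$ is Lipschitz on the unit sphere, and we extend it by homogeneity.
\end{proof}

\subsection{Proof of the shape theorems}

\begin{proof}[Proof of Theorem~\ref{thm:polynomial}]
Take $H$ from Proposition~\ref{prop:flat}. Its characterization follows from \eqref{eq:X}. For large $n$, put
\[
 r=n^{1/2},\qquad\eps=n^{-1/3},\qquad\theta=n^{-1/7}.
\]
Fix a $1/n$-net of polynomial size in the unit sphere of $\vv_1^*$. W.o.p., Proposition~\ref{prop:flat} holds at scale $r$ for every $x\in B(e,n^2)$ and every $p$ in the net. By Lemma~\ref{lem:linear}, w.o.p.\ we also have
\begin{equation}\label{eq:apriori}
 c\,d_S(Y,x)-Cr\le T(YA,x)\le C\,d_S(Y,x)+Cr
\end{equation}
for all nonempty $Y\subseteq B(e,n)$ and all $x\in B(e,n^2)$. Here the upper bound uses \eqref{eq:slow} for single seeds, and the lower bound uses \eqref{eq:fast} for chains with at least $r$ steps. Neither requires a union bound over $Y$. The rest of the proof is deterministic, on the intersection of these events.

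Fix $Y$. Write $T(x)=T(YA,x)$, $u=T/n$ and $Z=Q_n(Y)$. Let $K_0$ be a constant, independent of $n$ and $Y$, that bounds $\rho_Z$ on $Q_n(B(e,n))$. A large constant $\Lambda$ is chosen below.

\emph{Upper bound.} By \eqref{eq:apriori}, $u$ is bounded on $B(e,\Lambda n)$ by a constant $K_1$. Choose a smooth function $f$ with $f'\ge1+\theta$, with $f(t)=(1+\theta)t$ for $t\le K_0$, and with $f(K_0+1)\ge K_1$. Maximize
\[
 \Psi(x,z)=u(x)-f(\rho_Z(z))-\psi(Q_n(x),z)/\eps
\]
over $x\in B(e,\Lambda n)$ and $z\in G_\infty$. We show that the maximum is at most $Cn^{-\kappa}$.

Suppose that it is positive and is attained at $(x,z)$. Then $\rho_Z(z)\le K_0+1$, so $z$ lies in a compact set independent of $\Lambda$. Also $\psi(Q_n(x),z)\le K_1\eps$, whence
\begin{equation}\label{eq:close}
 d_\infty(Q_n(x),z)\le C\eps^{1/(2s)}\le Cn^{-\kappa}.
\end{equation}
By \eqref{eq:radial}, if $\Lambda$ is large enough then $x\in B(e,\Lambda n/2)$ for all large $n$. If $z\in Z$, then \eqref{eq:close}, \eqref{eq:bilip} and \eqref{eq:apriori} give $u(x)\le Cn^{-\kappa}$, as required.

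Suppose instead that $z\notin Z$. Put $q=\nabla_a\psi(Q_n(x),z)/\eps$, so that $|q|\le C/\eps$. Maximality in $z$, the chain rule and \eqref{eq:penalty} give $H(q)\ge1+\theta$. Maximality in $x$ and \eqref{eq:taylor} give
\[
 T(y)\le T(x)+q(h(y)-h(x))+Cr^2/(\eps n)\qquad(y\in B(x,Lr)),
\]
and the last term equals $Cn^{1/3}$. Choose $p$ in the net within $1/n$ of $q/|q|$. Replacing $q$ by $|q|p$ changes the right side by $O(1)$. Therefore
\[
 T\le T(x)-|q|r+Cn^{1/3}\quad\text{on }B(x,Lr)\cap\Pi_p(x,r).
\]
Proposition~\ref{prop:flat}(a) gives $|q|r\le r/H(p)+Cn^{1/3}$, since $r^{3/5}\le n^{1/3}$. Dividing by $r$ and using that $H$ is Lipschitz, we obtain
\[
 \frac\theta{H_+}\le\frac{H(q)-1}{H(q/|q|)}=|q|-\frac1{H(q/|q|)}\le Cn^{-1/6}.
\]
This is false for large $n$. Hence $\max\Psi\le Cn^{-\kappa}$. Evaluating at $(x,Q_n(x))$ gives $u(x)\le\rho_Z(Q_n(x))+Cn^{-\kappa}$ on $B(e,n)$.

\emph{Lower bound.} Choose a smooth function $g\le K_0+1$ with $0<g'\le1-\theta$ and $g(t)=(1-\theta)t$ for $t\le K_0$. On the same domain, maximize
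\[
 \Psi'(x,z)=g(\rho_Z(z))-u(x)-\psi(Q_n(x),z)/\eps.
\]
Suppose that the maximum is positive and is attained at $(x,z)$. Then $z\notin Z$, and \eqref{eq:close} holds again. Since $u(x)\le K_0+1$, \eqref{eq:apriori} gives $x\in B(e,\Lambda n/2)$ if $\Lambda$ is large enough.

Now put $q=-\nabla_a\psi(Q_n(x),z)/\eps$. Maximality in $z$ gives $H(q)\le1-\theta$, and in particular $|q|\le C$. Maximality in $x$ gives
\[
 T(y)\ge T(x)+q(h(y)-h(x))-Cn^{1/3}\qquad(y\in B(x,Lr)).
\]
Choose $p$ as before, or arbitrarily in the net if $q=0$. Then
\[
 T>t:=T(x)-|q|r-Cn^{1/3}\quad\text{on }B(x,Lr)\setminus\Pi_p(x,r).
\]
If $t\ge0$, Proposition~\ref{prop:flat}(b) gives $1/H(p)-|q|\le Cn^{-1/6}$. The left side is at least $\theta/H_+-C/n$, so this is false for large $n$. Hence $t<0$, and $T(x)\le Cr$. By \eqref{eq:apriori}, $d_S(Y,x)\le Cr$. Equations \eqref{eq:bilip}, \eqref{eq:close} and \eqref{eq:barriers} then give $\rho_Z(z)\le Cn^{-\kappa}$. So $\max\Psi'\le Cn^{-\kappa}$, and evaluating at $(x,Q_n(x))$ completes the proof of \eqref{eq:uniform}.

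\emph{The reached set.} By Borel--Cantelli, \eqref{eq:uniform} and \eqref{eq:apriori} hold almost surely for all large $n$. Take $Y=\{e\}$ and $n=\lceil C't\rceil$, with $C'$ large. By \eqref{eq:radial} and \eqref{eq:barriers}, the set $\{\rho\circ Q_1\le t\}$ lies in $B(e,n)$. So does $A(t)$. Otherwise a derivation of cost at most $t$ would have a label $y$ with $n-R<\|y\|_S\le n$, contrary to \eqref{eq:apriori}. Since $n\rho(Q_n(x))=\rho(Q_1(x))$, \eqref{eq:uniform} gives \eqref{eq:shape}. Finally, $Q_t(\Gamma)$ becomes dense in compact sets, and $\{\rho<1\}$ is dense in $\{\rho\le1\}$ by homogeneity. This gives Hausdorff convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nilpotent}]
Condition \eqref{cosets} is automatic. For $\Z^d$, the two sides of \eqref{eq:sandwich} agree, so $\{\rho\le1\}=K$. In view of Theorem~\ref{thm:polynomial}, only the criterion for \eqref{finite} remains.

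If $p$ is stable, every half-space $\{p\circ\alpha\le t\}$ is fixed by $\Cl$, so no finite set spans. Suppose that no direction is stable. By compactness there is $c>0$ such that each unit covector $p$ admits a set $U\in\U$ with $p\circ\alpha\le-c$ on $U$. We claim that, for large $n$, the process started from $B(e,n)$ fills $B(e,n+1)$. It then fills $B(x,n)$ for every neighbour $x$ of $e$, and by translation and induction it fills $\Gamma$.

Let $D$ be the set of sites never reached from $B(e,n)$, and suppose that $D$ meets $B(e,n+1)$. Minimize
\[
 d_\infty(0,z)+\psi(Q_n(x),z)/\eps\qquad(x\in D,\ z\in G_\infty),
\]
where $\eps\le1$ is now a constant. The infimum is bounded by a constant independent of $n$ and $\eps$. It is therefore attained, with $z$ and $Q_n(x)$ in a fixed compact set and $|Q_n(x)-z|\le C\sqrt\eps$. Since $\|x\|_S>n$, \eqref{eq:radial} allows us to fix $\eps$ so that $z\ne0$ for all large $n$.

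The function $d_\infty(0,\cdot)$ is a supersolution for the speed function $|\cdot|$. Hence $q=\nabla_a\psi(Q_n(x),z)/\eps$ has $|q|\ge1$. Choose $U$ with $q\circ\alpha\le-c$ on $U$. Since $x$ is never reached, $xu\in D$ for some $u\in U$. By \eqref{eq:taylor}, replacing $x$ with $xu$ changes the minimized function by at most $-c/n+C/(\eps n^2)$. This is negative for large $n$, a contradiction.
\end{proof}

\subsection{Proof of the third theorem}

Part (b) follows from Proposition~\ref{prop:eikonal}, since the two sides of \eqref{eq:sandwich} agree when $G_\infty$ is abelian.

\begin{proof}[Proof of Theorem~\ref{thm:geometry}(a)]
For deterministic delays $\tau(U)$, put
\[
 H_*(p)=\max_{U\in\U}\ \min_{u\in U}\frac{-p(\alpha(u))}{\tau(U)}.
\]
If $H_*$ is positive away from the origin, there is no stable direction and $H=H_*$. Indeed, using a maximizing set $U$ at every node gives a derivation of $e$ from $\Pi_p(e,r)$ of cost at most $r/H_*(p)+C$. In any derivation, following at each node a child with the largest value of $p\circ\alpha$ gives a branch of weight at least $r/H_*(p)$.

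Let $H_0$ be a speed function and $k$ a large integer. Fix one preimage under $\alpha$ of each lattice point. For a unit covector $p'$, let $U_{p'}$ consist of the preimages of the lattice points $v$ with
\[
 |v|\le k^2,\qquad p'(v)\le-kH_0(p').
\]
These sets form a finite family. Give each of them delay $k$. Then $H_*\ge H_0$.

For the reverse bound, identify vectors with covectors. Let $\vartheta$ be the angle between unit vectors $p$ and $p'$. Let $w$ be the unit vector along the component of $p$ orthogonal to $p'$, or zero if that component vanishes. The set $\alpha(U_{p'})$ contains a point within bounded distance of $-kH_0(p')p'+k^2w/2$. Therefore
\[
 \min_{u\in U_{p'}}\frac{-p(\alpha(u))}k\le H_0(p')\cos\vartheta-\frac k2\sin\vartheta+\frac Ck.
\]
For large $k$, the right side is at most $C/k$ if $\vartheta\ge k^{-1/2}$. If $\vartheta<k^{-1/2}$, it is at most $H_0(p)+o(1)$, by uniform continuity. So $H_*\to H_0$ uniformly on the unit sphere. The same conclusion holds for random delays with any law on $[k,k+1]$, since these change $H$ by a factor of at most $1+1/k$.
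\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geometry}(c)]
Write $G_\infty=\R^2\times\R$, with product
\[
 (v,\sigma)(v',\sigma')=\bigl(v+v',\sigma+\sigma'+\tfrac12\det(v,v')\bigr).
\]
Assume that $\rho=\Phi$, so that $\Phi$ is a subsolution. We find smooth functions touching $\Phi$ from above at $z=(0,1)$ whose horizontal gradients point in every direction.

Let $\gamma:[0,1]\to\R^2$ be the projection of a $\phi$-minimizing horizontal curve from $0$ to $z$, with constant Euclidean speed. It is a loop with $\gamma(0)=\gamma(1)=0$ and signed area one. For $f\in L^\infty$ of norm less than one, consider the horizontal curve from $0$ with velocity $(1+f)\gamma'$. Its length is $\Phi(z)+\int f\phi(\gamma')$. Its endpoint $E(f)$ is a quadratic function of $f$, and integration by parts gives
\[
 dE(0)f=\int_0^1f\cdot\bigl(\gamma',\det(\gamma,\gamma')\bigr)\,dt.
\]
This map is onto $\R^3$. Otherwise $\det(P+\lambda\gamma,\gamma')=0$ almost everywhere for some $(P,\lambda)\ne0$. Integration would give $\lambda=0$, and then $\gamma$ would lie on a line and have zero area.

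By minimality and the Lagrange multiplier rule, there are $P\in\R^2$ and $\lambda\in\R$ with
\begin{equation}\label{eq:multiplier}
 \phi(\gamma')=\det(P+\lambda\gamma,\gamma')\quad\text{almost everywhere}.
\end{equation}
Integration gives $2\lambda=\Phi(z)>0$. Restrict $f$ to a three-dimensional subspace on which $dE(0)$ is invertible. By the inverse function theorem, the length becomes a smooth function $\chi$ of the endpoint near $z$, with $\chi\ge\Phi$ and $\chi(z)=\Phi(z)$. Equation \eqref{eq:multiplier} gives $\nabla\chi(z)=\det(P,\cdot)$. Hence $H(\det(P,\cdot))\le1$.

Start the loop at $\gamma(t)$ instead, and translate this point to the origin. The new loop is also minimizing, and it satisfies \eqref{eq:multiplier} with $P$ replaced by $P_t=P+\lambda\gamma(t)$. So $p_t=\det(P_t,\cdot)$ satisfies $H(p_t)\le1$ for every $t$. On the other hand, $p_t(\gamma'(t))=\phi(\gamma'(t))$ gives $H_K(p_t)\ge1$ for almost every $t$, and hence for all $t$ by continuity. Thus $H(p_t)=H_K(p_t)=1$.

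The closed curve $P_t$ avoids the origin, and $\det(P_t,P_t')=\lambda\phi(\gamma'(t))>0$ almost everywhere. Its argument is therefore strictly increasing, and it meets every ray. So $H=H_K$, and $H$ is convex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geometry}(d)]
The property $\rho\ne\Phi$ is stable under small uniform changes of $H$, by the remark after Proposition~\ref{prop:eikonal}. By part (a), it suffices to find one speed function with this property.

Write $d=d_\infty(0,\cdot)$. We use the theorem on smooth points \cite{Agrachev}, \cite[Chapter~11]{ABB}: there is a dense open set on which $d$ is smooth, and each of its points is joined to $0$ by a unique minimizer, which is a normal geodesic. In a Carnot group, normal geodesics are analytic. Since $G_\infty$ is nonabelian, we can choose such a point $z\notin\vv_1$. Its minimizer then has nonconstant velocity. Identify vectors with covectors, and put $p_0=\nabla d(z)$, which is a unit vector.

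For small $\eta>0$, let $K_\eta$ be the convex hull of the Euclidean unit ball and the point $(1+\eta^2)p_0$. Let $\phi_\eta$ be its gauge and $\Phi_\eta$ the associated distance from $0$. Put $a_\eta=\arccos(1/(1+\eta^2))\in(\eta,2\eta)$. Then
\[
 |v|/(1+\eta^2)\le\phi_\eta(v)\le|v|,
\]
with equality on the right when $v$ makes an angle of at least $a_\eta$ with $p_0$. The body $K_\eta$ is the intersection of its supporting half-spaces whose normals make an angle of at least $a_\eta$ with $p_0$.

Choose a speed function $H_\eta$ that dominates the support function of $K_\eta$, equals it at angles at least $\eta$ from $p_0$, and is at least $2|p|$ at angles at most $\eta/2$. Its Wulff shape is $K_\eta$. We claim that
\begin{equation}\label{eq:smallgain}
 0\le d(z)-\Phi_\eta(z)=o(\eta^2).
\end{equation}
Take a $\phi_\eta$-minimizer from $0$ to $z$, with constant Euclidean speed on $[0,1]$. Its Euclidean length lies between $d(z)$ and $(1+\eta^2)d(z)$. As $\eta\to0$, every weak $L^2$ limit of these velocities is the velocity of the unique sub-Riemannian minimizer. The norms converge, so the convergence is strong. The limiting velocity is analytic, nonconstant and of constant norm. It therefore points along $p_0$ at only finitely many times. Hence the velocity of the $\phi_\eta$-minimizer is within angle $2\eta$ of $p_0$ on a set of times of measure $o(1)$. This proves \eqref{eq:smallgain}.

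Let $z_\eta$ maximize $\Phi_\eta-d-|\cdot-z|^2$ over a small closed ball about $z$ on which $d$ is smooth. Since $\Phi_\eta\le d$, \eqref{eq:smallgain} gives $|z_\eta-z|=o(\eta)$, so the maximum is interior. The test function $d+|\cdot-z|^2$ has horizontal gradient $p_0+o(\eta)$ at $z_\eta$. The value of $H_\eta$ at this gradient exceeds one when $\eta$ is small. So $\Phi_\eta$ is not a subsolution for $H_\eta$, and it differs from the solution $\rho$ for $H_\eta$.
\end{proof}

\begin{example}[The cosets must interact]\label{ex:cosets}
Let $\Gamma=\Z^2\rtimes\Z_2$, where the generator $\sigma$ of $\Z_2$ exchanges the coordinates, and let $N=\Z^2$. This is the group used in \cite{CdL} to exhibit distinct component norms. Let $\U$ consist of the singletons $\{\pm e_1\}$ with delay one and $\{\pm e_2\}$ with delay two. The set $A=\{e,\sigma\}$ spans, but $N$ does not. For $v\in N$,
\[
 T(A,v)=|v_1|+2|v_2|,\qquad T(A,v\sigma)=2|v_1|+|v_2|.
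\]
Since $Q_n(v)=Q_n(v\sigma)$, no function on the cone satisfies \eqref{eq:uniform}.
\end{example}

\section{Applications to random growth models}\label{sec:applications}

We first put Markov growth models in the form \eqref{eq:recursion}. We then consider threshold growth and FPP, and end with a nearest-neighbour model whose limit is not geodesic.

\begin{example}[Markov growth with increasing rates]\label{ex:markov}
Fix a finite neighbourhood $\mathcal N\subseteq\Gamma\setminus\{e\}$. Let $\lambda$ be an increasing function on subsets of $\mathcal N$, not identically zero, with $\lambda(\varnothing)=0$. A vacant site $x$ becomes occupied at rate $\lambda(\{u\in\mathcal N:xu\text{ is occupied}\})$ and then remains occupied.

List the values of $\lambda$ as $0=\lambda_0<\lambda_1<\dots<\lambda_k$. At each site take independent exponential variables $\xi_j(x)$ of rates $\lambda_j-\lambda_{j-1}$, and put
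\[
 \U=\{U:\lambda(U)>0\},\qquad\tau(x,U)=\min\{\xi_j(x):j\ge1,\ \lambda_j\le\lambda(U)\}.
\]
The clock $\xi_j(x)$ starts when the rate at $x$ first reaches $\lambda_j$, and $x$ is occupied when one of its clocks rings. By lack of memory, \eqref{eq:recursion} describes the Markov process.

In discrete time, let $\lambda(U)\in[0,1]$ be the probability of occupation in the next step. The same construction applies with geometric variables on $\{1,2,\dots\}$ whose failure probabilities are $(1-\lambda_j)/(1-\lambda_{j-1})$.
\end{example}

\begin{corollary}[Shape theorem for Markov growth]
Let $\Gamma$ be torsion-free nilpotent, for instance $\Z^d$. Each process in Example~\ref{ex:markov} satisfies \eqref{eq:shape} from every finite initial set that eventually fills $\Gamma$. Such a set exists if and only if
\[
 \lambda\bigl(\{u\in\mathcal N:p(\alpha(u))<0\}\bigr)>0\qquad\text{for every }p\ne0.
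\]
\end{corollary}

\begin{proof}
The displayed condition says that no direction is stable. Apply Theorem~\ref{thm:nilpotent}.
\end{proof}

For threshold growth, $\lambda(U)>0$ exactly when $|U|\ge k$. The condition then says that every open half-space through the origin contains $\alpha(u)$ for at least $k$ elements $u\in\mathcal N$. There is no other restriction on the neighbourhood or the dimension.

\begin{example}[First-passage percolation]
Let $\U$ consist of the singletons of $S$, with i.i.d.\ delays. The times $T(\{e\},\cdot)$ have the same joint law as in FPP with i.i.d.\ weights on unoriented edges. Indeed, an exploration in order of arrival uses each edge only from the endpoint reached first. For positive weights with an exponential moment, Theorem~\ref{thm:polynomial} therefore adds the error bound \eqref{eq:shape} to the shape theorem of \cite{BT}, on every group of polynomial growth.
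\end{example}

\begin{example}[The Kesten--Schonmann model on the Heisenberg group]\label{ex:KS}
Let $\Gamma=H_3(\Z)$, with standard generators $\mathtt X,\mathtt Y$ and $S=\{\mathtt X^{\pm1},\mathtt Y^{\pm1}\}$. Identify $\alpha(\mathtt X)$ with $(1,0)$ and $\alpha(\mathtt Y)$ with $(0,1)$. A vacant site becomes occupied at rate $\eps\in(0,1)$ if it has exactly one occupied neighbour, and at rate one if it has at least two. Kesten and Schonmann \cite{KS} studied this rule on $\Z^d$.

Here $\U$ consists of the singletons and the pairs in $S$. At each site, the singletons share one exponential delay of rate $\eps$, and the pairs share an independent exponential delay of rate $1-\eps$. Every nonempty set spans.
\end{example}

\begin{corollary}[A nongeodesic limit]\label{cor:KS}
For all sufficiently small $\eps$, the limit distance in Example~\ref{ex:KS} is not a length distance. In particular, the limiting shape is not a Carnot--Carath\'eodory ball.
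\end{corollary}

\begin{proof}
By Theorem~\ref{thm:geometry}(c), it suffices to show that $H(1,1)>H(1,0)+H(0,1)$. Assume that $\eps\le1/2$. Write $\alpha=(\alpha_1,\alpha_2)$, and let $r$ be an integer.

Derive $e$ from $\{\alpha_1+\alpha_2\le-r\}$ using only the pair $\{\mathtt X^{-1},\mathtt Y^{-1}\}$. There are $2^r$ branches. Each carries $r$ independent delays $\tau$ with $\E e^{\tau/4}\le2$. The cost thus exceeds $6r$ with probability at most $4^re^{-3r/2}$, which tends to zero. Hence $H(1,1)\ge1/6$.

Now consider a reduced derivation of $e$ from $\{\alpha_1\le-r\}$. Follow a branch that, at each node with label $y$ using a pair, moves to a child other than $y\mathtt X^{-1}$. Along this branch, $\alpha_1$ decreases only at nodes using a singleton, so there are at least $r$ such nodes. The quantity $\E e^{-16\tau}$ is at most $\eps/16$ for a singleton and at most $1/16$ for a pair. Each step has two possible types and four possible directions. Summing over these chains gives
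\[
 \PP\bigl(T(\{\alpha_1\le-r\},e)\le t\bigr)\le e^{16t}\eps^r\sum_{m\ge0}\Bigl(\frac4{16}+\frac4{16}\Bigr)^m=2e^{16t}\eps^r.
\]
Hence $H(1,0)\le16/\log(1/\eps)$. The same argument bounds $H(0,1)$, and the required inequality follows for small $\eps$.
\end{proof}

In this example, \eqref{eq:graft} shows that $T(\{e\},x)$ is a subadditive cocycle over a Bernoulli action. By Lemma~\ref{lem:linear}, it satisfies the upper-tail and lower-growth conditions of \cite[Theorem~1.1]{CdL}. That theorem would give a Carnot--Carath\'eodory limit under asymptotic innerness. So for small $\eps$ the cocycle is not asymptotically inner, although it has a deterministic limiting shape.

\end{document}
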